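\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Closed solutions of a problem posed by \'Elie Cartan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\'Elie Cartan asked for the pairs of non-congruent surfaces in euclidean space related by a diffeomorphism that preserves the lines of curvature and switches the principal curvatures. We prove that this problem has closed solutions, and that their genus can be arbitrarily large. There are explicit real analytic pairs of immersed tori, and there are smooth immersed pairs of genus $n^2+1$ for every sufficiently large $n$. In genus zero there are none, because every pair carries a holomorphic quadratic differential whose zeros are the umbilics.
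\end{abstract}

\section{Introduction}

Among the applications of exterior differential systems in \'E. Cartan's book \cite{Cartan} is the search for two non-congruent surfaces and a correspondence between them that preserves the lines of curvature and the set of principal curvatures. Either each principal curvature stays with its own family of lines, or the two are switched.

In the first case the surfaces have the same shape operator. This case has been studied by Finikoff and Gambier \cite{FG}, Bryant \cite{Br}, Ferapontov \cite{Fer}, and Simon, Voss, Vrancken and Wiehe \cite{SVVW}. The second case was taken up by Mart\'{\i}nez and Roitman \cite{MR}, who named it C2. They constructed a class of solutions from holomorphic data, the pairs of dual Ribaucour surfaces. They proved that these are the only solutions for which the correspondence is conformal for the third fundamental forms, and they asked for other examples.

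The results of \cite{Cartan} and \cite{MR} are local. The natural global question is whether C2 has closed solutions. Its analogue for isometries preserving the mean curvature is the global Bonnet problem. There the sphere is excluded by a holomorphic differential, see Lawson and Tribuzy \cite{LT}, and tori were found by Bobenko, Hoffmann and Sageman-Furnas \cite{BHS}. We know of no earlier closed solution of C2.

In this work we prove that C2 has no solution of genus zero (Theorem \ref{sphere}), that it has real analytic solutions of genus one (Theorem \ref{tori}), and that \emph{it has smooth closed solutions of genus $n^2+1$ for every sufficiently large $n$} (Theorem \ref{main}). The last statement is the main one. The surfaces are immersed, and they are not congruent under any reparametrization.

The difficulty in higher genus comes from the umbilics. The equations of C2 form a system of mixed type, with two complex and four real families of characteristics. The real ones are singular at the umbilics, and a closed solution of genus $g$ has $4g-4$ umbilics, counted with multiplicity. We impose symmetries under which the quantities carried by the real characteristics can be prescribed freely, and we use this freedom to make them vanish near the umbilics. There the two surfaces have constant mean curvature.

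In section \ref{equations} we construct the holomorphic differential and write the equations as a first order system. In section \ref{tubes} we show that certain tubes about plane curves solve C2, which gives the tori.

In section \ref{hexagon} we deform a branched covering of a pair of tubes until it has constant mean curvature near its branch points. In section \ref{closed} we remove the branch points and prove Theorem \ref{main}.

Several tools are borrowed. Theorem \ref{sphere} follows Hopf's argument \cite{Hopf}. We build closed surfaces by reflection, as Lawson did \cite{La}, and absorb a cokernel by an auxiliary parameter, in the manner of Kapouleas \cite{Ka}. The branch points are removed with the spinor representation \cite{KS}. The model for this step is the degeneration of Enneper's surface to a triple plane, see \cite{An}.

\section{The equations of a pair}
\label{equations}

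This section contains the obstruction in genus zero and the form of the Gauss and Codazzi equations that we use afterwards.

\subsection{A holomorphic differential}

Let $X,X^*:\Sigma\to\mathbb{R}^3$ be smooth immersions of a connected oriented surface, with unit normals $N,N^*$. The shape operator of $X$ is defined by $dN=dX\circ S$, and $H=\frac12\operatorname{tr}S$. A star marks the corresponding objects of $X^*$.

\begin{definition}
We call $(X,X^*)$ a C2 pair if $S+S^*=2H\,\mathrm{Id}$. The pair is non-congruent if no isometry of $\mathbb{R}^3$ carries $X$ to a reparametrization of $X^*$.
\end{definition}

The first condition says exactly that the principal directions agree and the principal curvatures are switched.

\begin{theorem}
\label{sphere}
A C2 pair determines a conformal structure on $\Sigma$ and a holomorphic quadratic differential whose zeros are the umbilics. If $\Sigma$ is a sphere, then $X$ and $X^*$ are round spheres of the same radius.
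\end{theorem}

\begin{proof}
Write $I^*=I(\Pi^2\cdot,\cdot)$, with $\Pi$ positive and self-adjoint for $I$. The operator $S$ is self-adjoint for both $I$ and $I^*$, so it commutes with $\Pi$. Hence $\bar I=I(\Pi\cdot,\cdot)$ is a smooth metric for which $\bar I((S-H)\cdot,\cdot)$ is symmetric and traceless. We write this form as $\frac12\operatorname{Re}Q$, where $Q$ is a smooth quadratic differential for the conformal structure of $\bar I$. Its zeros are the umbilics.

Near any other point take curvature line coordinates, with $I=a^2du^2+b^2dv^2$ and $k_1>k_2$. The Codazzi equations give $(k_1)_v=(k_2-k_1)(\log a)_v$ and $(k_2)_v=(k_1-k_2)(\log a^*)_v$. So $aa^*(k_1-k_2)$ depends only on $u$, and likewise $bb^*(k_1-k_2)$ depends only on $v$. As in \cite[\S4]{MR}, we reparametrize so that both equal $1$. Then $\bar I=(du^2+dv^2)/(k_1-k_2)$ and $Q=(du+i\,dv)^2$. Thus $\bar\partial Q=0$ where $Q\neq0$, and hence everywhere by continuity. On a sphere $Q$ must vanish identically.
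\end{proof}

\subsection{A first order system}

Let $e_1,e_2$ be unit principal vectors, with $dX=a\,e_1du+b\,e_2dv$ and $dN=A\,e_1du+B\,e_2dv$. Put $h_1=(a,A)$, $h_2=(b,B)$ and $\omega=Ab-aB$. In the coordinates just used, $h_1^*=h_2/\omega$ and $h_2^*=h_1/\omega$. The Codazzi equations of the two surfaces become
\begin{equation}
\label{codazzi}
(h_1)_u=x\,h_1+\gamma^*h_2,\quad (h_1)_v=\beta h_2,\quad (h_2)_u=\gamma h_1,\quad (h_2)_v=y\,h_2+\beta^*h_1,
\end{equation}
where $d\log\omega=x\,du+y\,dv$. With $G=AB/\omega$, the Gauss equations are
\begin{equation}
\label{gauss}
\gamma_u+\beta_v=-\omega G,\qquad \gamma^*_u+\beta^*_v=-G/\omega .
\end{equation}
Conversely, by Bonnet's theorem, a solution with $a,b,\omega>0$ on a simply connected domain defines a C2 pair.

Set $\gamma_\pm=\gamma\pm\gamma^*$, $\beta_\pm=\beta\pm\beta^*$, $m_\pm=\gamma_-\pm\beta_-$ and $c=(\gamma_+,\beta_+)$. The compatibility conditions of (\ref{codazzi}), together with (\ref{gauss}), are equivalent to
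\begin{eqnarray}
x_v\;=\;y_u&=&\tfrac12(\beta_+\gamma_-+\beta_-\gamma_+),\label{w1}\\
(\partial_u\pm\partial_v)m_\pm&=&-(\omega-\omega^{-1})G\pm(x\beta_++y\gamma_+),\label{w2}\\
\operatorname{div}c&=&-(\omega+\omega^{-1})G,\label{e1}\\
\operatorname{curl}c&=&x\beta_--y\gamma_-,\label{e2}
\end{eqnarray}
where $\operatorname{curl}c=(\beta_+)_u-(\gamma_+)_v$. We call $x,y,m_+,m_-$ the \emph{waves}.

\begin{remark}
\label{cmc}
Suppose that the waves vanish on a connected set, and that $\omega=1$ and $a=b$ at one of its points. Then (\ref{codazzi}) shows that on this set $a=b=e^\lambda$, $c=2\nabla\lambda$, $H$ is constant, and
\[
G=G_H(\lambda):=H^2e^{2\lambda}-\tfrac14e^{-2\lambda}.
\]
Equation (\ref{e1}) becomes $\Delta\lambda+G_H(\lambda)=0$. The two surfaces have the same metric, the same constant mean curvature and opposite Hopf differentials.
\end{remark}

\section{Tubes and C2}
\label{tubes}

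We identify the plane $x_3=0$ with $\mathbb{C}$ and put $E=(0,0,1)$. Given a positive function $g$ and a constant $\tau$, let $\Gamma$ be the plane curve with
\[
\Gamma'=g\,e^{i\vartheta},\qquad \vartheta'=\tau g\cos t,\qquad \Gamma(0)=0,\quad\vartheta(0)=0 .
\]
Its curvature is $\tau\cos t$. For $R>0$ with $R|\tau|<1$, the tube of radius $R$ about $\Gamma$ is
\[
X_g(s,t)=\Gamma(t)+RN,\qquad N=-ie^{i\vartheta(t)}\cos s+E\sin s .
\]
The coordinate lines are lines of curvature, and the principal curvatures are
\[
\frac1R,\qquad \frac{k}{1+Rk},\qquad\mbox{where } k=\tau\cos s\cos t .
\]
They do not depend on $g$, and $k$ is symmetric in $s$ and $t$. Hence $X_g(s,t)$ and $X_{g^*}(t,s)$ form a C2 pair for any two positive functions $g$ and $g^*$.

\begin{theorem}
\label{tori}
There are non-congruent real analytic C2 pairs defined on a torus. The two immersions can be taken to be coverings of embedded tori.
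\end{theorem}

\begin{proof}
Take $\tau=1$, $R=\frac12$ and $g=\frac{2}{nr}(1+r\cos t)$ with $0<r<1$ and $n\geq2$. Over one period $\vartheta$ increases by $2\pi/n$, so $\Gamma$ closes after $n$ periods, with length $4\pi/r$. Its curvature is at most $1$ in absolute value, and as $n\to\infty$ it converges in $C^1$ to a circle of radius $2/r$. So the tube is embedded for large $n$. Two different values of $r$ give a C2 pair on $\mathbb{R}^2/(2\pi n\mathbb{Z})^2$ whose members have different areas.
\end{proof}

\begin{remark}
Where $k=0$ the two third fundamental forms degenerate in different directions, so they are not conformal. These pairs are therefore not pairs of dual Ribaucour surfaces, and they answer the question at the end of \cite{MR}.
\end{remark}

From now on $g^*=g$. Put $s=\theta(u)$ and $t=\theta(v)$, where $\theta(0)=0$ and $\alpha:=\theta'=g(\theta)^{-1/2}$. In these coordinates the pair solves (\ref{codazzi}) and (\ref{gauss}), with
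\begin{equation}
\label{tube}
h_1=\alpha(u)\,(R,1),\qquad h_2=\frac{(1+Rk,\,k)}{\alpha(v)},\qquad \omega=\frac{\alpha(u)}{\alpha(v)},\qquad\beta=\gamma^*=0 .
\end{equation}
For $\tau=0$ and $\alpha=R=1$ we get two round cylinders with their directions exchanged. We call this solution \emph{the cylinder}. Its waves, $c$ and $G$ all vanish.

\section{A boundary value problem on a hexagon}
\label{hexagon}

Here we construct a fundamental piece for a closed branched solution, with constant mean curvature near the branch point. All solutions considered are close to the cylinder.

\subsection{The problem and the closing conditions}

Consider the hexagon $L=[0,3\pi]^2\setminus(2\pi,3\pi]^2$, with reflex corner $P=(2\pi,2\pi)$. Let $V_0,V_1,V_2$ be its sides on the lines $v=0$, $v=2\pi$, $v=3\pi$. Let $\sigma(u,v)=(v,u)$ and $U_j=\sigma(V_j)$.

We look for pairs such that $X^*=X\circ\sigma$ and every side lies in a plane of symmetry. The first condition reads $h_i\circ\sigma=h_i/\omega$. It gives $x\circ\sigma=-y$, $\gamma^*\circ\sigma=\beta$ and $\beta^*\circ\sigma=\gamma$. So we work on the trapezoid $T=L\cap\{v\leq u\}$, with the boundary conditions
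\begin{equation}
\label{bc}
\begin{array}{ll}
y=\beta=\beta^*=0&\mbox{on }V_0\mbox{ and }V_1,\\
x=\gamma=\gamma^*=0&\mbox{on }U_2,\\
x+y=m_+=\gamma_+-\beta_+=0&\mbox{on the diagonal.}
\end{array}
\end{equation}
In particular $c$ is tangent to $\partial T$. Four copies of $L$, glued by reflection in the sides, form a closed flat surface $\widehat L$ with a single cone point $P$, of angle $6\pi$. A solution on $T$ extends to $L$ by $\sigma$, and then to $\widehat L$ by odd or even reflection according to (\ref{bc}).

Fix $p\in(2,3)$. We use the following result \cite[Ch.~4 and 5]{Gr}. On a convex polygon whose largest angle is $\theta_0$, the solutions of the Dirichlet and Neumann problems for $\Delta$ with right side in $L^p$ lie in $W^{2,p}$ if $2-2/p<\pi/\theta_0$. They lie in $H^2$ if the right side is in $L^2$ and the Neumann data are smooth on each side. For $T$ we have $\theta_0=3\pi/4$, so both statements apply.

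\medskip
\noindent\emph{Unknowns.} An unknown $w$ consists of continuous waves and a field $c\in W^{1,p}(T)$ satisfying (\ref{bc}), the values of $h_1,h_2$ at the origin with $\omega(0,0)=1$, and a real number $\mu$. These form a Banach manifold $\mathcal B$.

We define $h_1,h_2$ on $T$ by integrating (\ref{codazzi}) along $V_0$ and then vertically. In (\ref{w2}), (\ref{e1}) and $G$ we define $\omega$ by $\log\omega(u,v)=\int_v^ux(t,v)\,dt$. For a solution, all of (\ref{codazzi}) holds and $\omega=Ab-aB$. We also replace $G$ by $G-\mu\chi$, where $\chi\geq0$ is a fixed nonzero smooth function, invariant under $\sigma$ and supported in $(0,1)^2$. In the end $\mu$ will be shown to vanish.

\medskip
\noindent\emph{Free data.} Choose a curve $\mathcal C\subset T$ from $(3\pi,0)$ to $(3\pi,2\pi)$, parametrized by $u+v\in[3\pi,5\pi]$, as follows. It is a smooth arc up to $P$, which begins along $U_2$ and ends along the diagonal, and after $P$ it follows $V_1$.

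Let $\mathcal D$ be the space of pairs $d=(f_1,f_2)$, where $f_1\in C[0,3\pi]$ vanishes at $0,2\pi,3\pi$ and $f_2\in C[3\pi,5\pi]$ vanishes at $3\pi,4\pi,5\pi$. Let $\mathcal D_0$ be the dense subspace of smooth pairs that vanish near those points.

Given $w$ and $d$, we insert $w$ in the right sides of (\ref{w1}) and (\ref{w2}) and integrate along straight lines, in the following order.
\begin{enumerate}
\item Find $x$ from $x=f_1(u)$ on the diagonal and on $V_1$. Then find $y$ from $y=-x$ on the diagonal.
\item Find $m_-$ for $u+v\geq3\pi$ from $m_-=f_2(u+v)$ on $\mathcal C$.
\item Find $m_+$ from $m_+=m_-$ on $V_1$ and $m_+=-m_-$ on $U_2$.
\item Find $m_-$ for $u+v\leq3\pi$ from $m_-=m_+$ on $V_0$.
\end{enumerate}
The resulting waves are continuous, because $m_\pm$ vanish at $(3\pi,0)$ and $(3\pi,2\pi)$. They satisfy (\ref{bc}), because the right side of (\ref{w1}) vanishes on $V_0,V_1,U_2$ and that of the equation for $m_+$ vanishes on the diagonal.

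We write $\mathcal E(w,d)=0$ for the requirement that these waves be those of $w$, and that (\ref{e1}) and (\ref{e2}) hold in $L^p$. The map $\mathcal E$ is smooth. Every solution of (\ref{w1})--(\ref{e2}) and (\ref{bc}) in $\mathcal B$ satisfies $\mathcal E=0$ for its own data.

\medskip
\noindent\emph{Closing conditions.} For any $w$ we can integrate the Gauss--Weingarten equations of $X$ and $X^*=X\circ\sigma$ along the four sides $V_0,U_2,U_0,V_2$. We start at the origin with $X=0$ and $e_1=E$. By (\ref{bc}), $e_2$ is constant along each $V_j$ and $e_1$ is constant along each $U_j$, so the sides are plane curves. Put
\[
\Theta_1=\int_{V_0}A\,du,\qquad Z_1=\int_{V_0}a\cos\Big(\int_0^uA\Big)du ,
\]
and define $\Theta_2,Z_2$ by the same integrals along $V_2$. The first group of conditions is
\begin{equation}
\label{first}
(a-b)(P)=0,\qquad\Theta_1=3\pi,\qquad\Theta_2=2\pi,\qquad Z_1=Z_2=0 .
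\end{equation}
The last four of them say that the planes of $U_0,U_1,U_2$ all coincide with $x_3=0$. The planes of the $V_j$ are then vertical.

Let $Y$ be the integral from the origin of the $\mathbb{R}^3$-valued form
\begin{equation}
\label{eta}
\eta=N_3^*\,dX+N\,dX_3^* .
\end{equation}
Let $n_j,X_j,Y_j$ be the horizontal parts of $e_2,X,Y$ at the points $(0,0)$, $(3\pi,2\pi)$, $(0,3\pi)$ of $V_0,V_1,V_2$. Let $\vartheta_j$ be the angle from $n_0$ to $n_j$. Consider the $3\times3$ determinants
\[
C_1=\det\big(n_j,\langle n_j,X_j\rangle\big)_{j=0,1,2},\qquad C_2=\det\big(n_j,\langle in_j,Y_j\rangle\big)_{j=0,1,2}.
\]
The second group of conditions is
\begin{equation}
\label{second}
\vartheta_1=\frac{\pi p_1}{n},\qquad\vartheta_2=\frac{\pi p_2}{n},\qquad C_1=C_2=0,
\end{equation}
with $p_1,p_2$ coprime integers. The condition $C_1=0$ makes the three vertical planes meet in a line. The condition $C_2=0$ is needed only to make the final surfaces non-congruent.

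Let $\mathcal A$ be the space of smooth functions with compact support in $(0,2\pi)\cup(2\pi,3\pi)$ and with zero integral on each of the two intervals. For small $\xi\in\mathcal A$ and small $\tau$, let $w(\xi,\tau)$ be the tube (\ref{tube}) with $\alpha=1+\xi$, $R=1/(1-\tau)$ and $\mu=0$. It satisfies $\mathcal E=0$ and (\ref{first}).

\subsection{The linearized problem}

\begin{lemma}
\label{helm}
The Neumann problem $\Delta\phi+\phi=0$ on $T$ has only the multiples of $\phi_0=\cos u+\cos v$ as solutions.
\end{lemma}

\begin{proof}
The lines $u,v\in\pi\mathbb{Z}$ cut $T$ into five cells: three squares and two half squares. On each cell the first nonzero Neumann eigenvalue is $1$. So the form $q(\phi)=\int|\nabla\phi|^2-\phi^2$ of a cell is nonnegative on functions of mean zero. On such functions it vanishes only for combinations of $\cos u$ and $\cos v$, and on a half square only for multiples of $\phi_0$.

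Adding a sixth cell to $T$ gives the triangle $0\leq v\leq u\leq3\pi$. This triangle has six Neumann eigenvalues below $1$, namely $(i^2+j^2)/9$ with $0\leq j\leq i\leq2$. In the span of their eigenfunctions, those of mean zero on the sixth cell form a space of dimension at least five on which the form $q$ of $T$ is negative definite. Hence $T$ has at least five eigenvalues below $1$.

Let $m$ be the multiplicity of the eigenvalue $1$. Among the combinations of eigenfunctions of $T$ with eigenvalue at most $1$, those of mean zero on all five cells form a space of dimension at least $m$. For such a function $q$ vanishes on every cell. Continuity across the edges then makes it a multiple of $\phi_0$. So $m=1$.
\end{proof}

We need some solutions of the linearized equations at $w(\xi,0)$. Write $\partial^\pm_u=\alpha(u)^{\pm1}\partial_u$, and likewise for $v$. Suppose that $\kappa,\rho$ have zero normal derivative on $\partial T$ and satisfy
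\begin{equation}
\label{lin}
(\partial_u^-)^2\kappa+\kappa+(\partial_v^+)^2\rho=0,\qquad(\partial_v^-)^2\kappa+\kappa+(\partial_u^+)^2\rho=0 .
\end{equation}
Substitution in (\ref{codazzi}) and (\ref{gauss}) shows that there is a linearized solution with $\dot a=\alpha(u)\rho$, $\dot b=\dot B=\kappa/\alpha(v)$, $\dot A=\dot x=\dot y=\dot\mu=0$ and
\[
(\dot\gamma,\dot\beta^*)=\frac{\nabla\kappa}{\alpha(u)\alpha(v)},\qquad(\dot\gamma^*,\dot\beta)=\alpha(u)\alpha(v)\nabla\rho .
\]
For it $\dot\Theta_1=\dot\Theta_2=0$ and
\begin{equation}
\label{zdot}
\dot Z_1=\int_{V_0}\rho\cos\theta(u)\,d\theta(u),\qquad\dot Z_2=\int_{U_2}\rho\cos\theta(v)\,d\theta(v).
\end{equation}

Put $\mathcal G=(\mathcal E,(a-b)(P),\Theta_1,\Theta_2,Z_2)$ and $J=2Z_1-3Z_2$.

\begin{lemma}
\label{onto}
At the cylinder, $D_w\mathcal G$ is Fredholm and $D\mathcal G$ is surjective.
\end{lemma}

\begin{proof}
The right sides of (\ref{w1}), (\ref{w2}) and (\ref{e2}) vanish to second order at the cylinder. So in the inhomogeneous linearized problem the waves are determined by the data and the inhomogeneous terms.

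Write $\dot c=\nabla\phi+\nabla^\perp\psi$, with $\psi=0$ and $\partial_n\phi=0$ on $\partial T$. Equation (\ref{e2}) determines $\psi$. Choose the additive constant in $\phi$ so that $\phi=2\dot B$ at the origin. Then (\ref{codazzi}) shows that $\dot G=\dot B$ equals $\phi/2$ plus known terms, and (\ref{e1}) becomes
\[
\Delta\phi+\phi=2\dot\mu\chi+\mbox{known terms}.
\]
This Neumann problem is Fredholm. By Lemma \ref{helm} it is solvable for a suitable $\dot\mu$, since $\int_T\chi\phi_0\neq0$.

It remains to adjust four numbers by homogeneous solutions. Varying $\alpha$ in (\ref{tube}), without the constraints on its integrals, changes $\Theta_1$ and $\Theta_2$ arbitrarily. The solution $\kappa=\rho=\phi_0$ changes $Z_2$ and fixes the $\Theta_j$. The solution $\kappa=0$, $\rho=1$ changes only $(a-b)(P)$.
\end{proof}

The last two solutions do not change $J$. To control $J$ we move away from the cylinder. Put $t_1=2\pi$, $t_2=3\pi$ and $l_j(\xi)=\int_0^{t_j}\xi\cos u\,du$.

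\begin{lemma}
\label{offset}
There is a linear form $\Lambda$ on $\mathcal A$, not a combination of $l_1$ and $l_2$, with the following property. If $\xi_\varepsilon=\varepsilon\xi_0+O(\varepsilon^2)$ in $C^1$ and $\Lambda(\xi_0)\neq0$, then $D(\mathcal G,J)$ is surjective at $w(\xi_\varepsilon,0)$ for all small $\varepsilon\neq0$.
\end{lemma}

\begin{proof}
If $DJ$ does not vanish on $\ker D\mathcal G$ at the cylinder, any such form will do. So assume that it vanishes there. For an integer $\nu\geq2$, the pair
\[
(\kappa,\rho)=(-\nu^2,\nu^2-1)\cos\nu u\cos\nu v
\]
solves (\ref{lin}) for $\alpha=1$, and it has $\dot Z_1=\dot Z_2=0$. After adding a constant to $\rho$, it is an element $k_0$ of $\ker D\mathcal G$. By Lemma \ref{onto} it continues smoothly to elements $k_\xi$ of $\ker D\mathcal G$ at $w(\xi,0)$. Let $\Lambda_\nu$ be the differential of $\xi\mapsto DJ(k_\xi)$ at $0$.

It suffices to find $\nu$ and $\xi$ with $l_1(\xi)=l_2(\xi)=0$ and $\Lambda_\nu(\xi)\neq0$. By our assumption, $\Lambda_\nu(\xi)$ can be computed from any family that starts at $k_0$ and solves (\ref{lin}), for $\alpha=1+\varepsilon\xi$, to first order in $\varepsilon$.

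\emph{Step 1.} Take $\xi$ supported in $(2\pi,3\pi)$. On the rectangle $T'=[2\pi,3\pi]\times[0,2\pi]$, the solutions of (\ref{lin}) of the form $(\kappa(u),\rho(u))\cos\nu v$ are given by
\begin{equation}
\label{ode}
(\partial_u^-)^2\kappa+\kappa=\nu^2\rho,\qquad(\partial_u^+)^2\rho=(\nu^2-1)\kappa .
\end{equation}
For $\varepsilon=0$ there are two types of solutions:
\[
(-\nu^2,\nu^2-1)\,\phi\ \mbox{ with }\phi''=-\nu^2\phi,\qquad(1,1)\,\phi\ \mbox{ with }\phi''=(\nu^2-1)\phi .
\]
They are orthogonal complements for the conserved symplectic form
\[
(\nu^2-1)(\kappa\tilde\kappa'-\tilde\kappa\kappa')+\nu^2(\rho\tilde\rho'-\tilde\rho\rho').
\]

Take the solution of (\ref{ode}) that equals $(-\nu^2,\nu^2-1)\cos\nu u$ near $3\pi$. Near $2\pi$, its first order term in $\varepsilon$ solves the system for $\varepsilon=0$. By variation of constants, the product of this term with a solution $(\tilde\kappa,\tilde\rho)$ is a fixed nonzero multiple of
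\[
\int\xi\,\big[(\cos\nu u)'(\tilde\kappa+\tilde\rho)'+\nu^2\cos\nu u\,(\tilde\kappa+\tilde\rho)\big]\,du .
\]
For the first type the bracket is constant, so the integral vanishes. The second type gives two brackets which, together with $1$ and $\cos u$, are linearly independent. So we can choose $\xi\in\mathcal A$ with $l_1(\xi)=l_2(\xi)=0$ such that the first order term is $(1,1)\phi$, with $\phi(2\pi)=0$ and $\phi'(2\pi)=1$.

Use this solution on $T'$ and the unperturbed one on $T\setminus T'$. To remove the jump of the derivative along $u=2\pi$, add $\varepsilon\phi_1$ to both $\kappa$ and $\rho$, where
\[
\Delta\phi_1+\phi_1=-\cos\nu v\;\delta_{u=2\pi},\qquad\partial_n\phi_1=0\ \mbox{ on }\partial T .
\]
This problem is solvable because the right side is orthogonal to $\phi_0$. We now have the required family.

\emph{Step 2.} The first equation of (\ref{ode}) gives $\nu^2\int_{2\pi}^{3\pi}\rho\cos\theta\,d\theta=-\kappa'(2\pi)$. So by (\ref{zdot}) the piecewise solution contributes $-2/\nu^2$ to $\Lambda_\nu(\xi)$.

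To find the contribution of $\phi_1$, let $e\in H^2(T)$ solve $\Delta e+e=0$, with $\partial_ne=2\cos u$ on $V_0$, $\partial_ne=-3\cos v$ on $U_2$, and $\partial_ne=0$ on the other sides. It exists because these data are orthogonal to $\phi_0$. Extend $e$ to $L$ by $\sigma$, and put
\[
d_\nu(u)=\int_0^{2\pi}e(u,v)\cos\nu v\,dv-\frac{2\cos u}{\nu^2},\qquad q(u)=e_v(u,2\pi).
\]
By Green's formula $\phi_1$ contributes $\int_0^{2\pi}e(2\pi,v)\cos\nu v\,dv$. Hence $\Lambda_\nu(\xi)=d_\nu(2\pi)$.

\emph{Step 3.} With $s=\sqrt{\nu^2-1}$ we have
\[
d_\nu''-s^2d_\nu=-q\ \mbox{ on }[0,3\pi],\qquad d_\nu'(0)=d_\nu'(3\pi)=0,
\]
and $q=0$ on $(2\pi,3\pi)$. It follows that $d_\nu(2\pi)$ is a nonzero multiple of $F(s)=\int_0^{2\pi}q(u)\cosh su\,du$.

Suppose that this vanishes for every $\nu\geq2$. The function $\exp(-2\pi s)F(s)$ is bounded and holomorphic for $\operatorname{Re}s>0$, and its zeros violate the Blaschke condition. So $F=0$ and $q=0$. By symmetry $e_u=0$ on the side $u=2\pi$ of $T'$. Green's formula for $e$ and $\cos u$ on $T'$ now gives
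\[
0=\int_{2\pi}^{3\pi}2\cos^2u\,du+3\int_0^{2\pi}\cos v\,dv=\pi,
\]
a contradiction.
\end{proof}

\subsection{Choosing the tubes}

Let $\mathcal F$ be the map formed by $\mathcal E$ and the nine functions that appear in (\ref{first}) and (\ref{second}).

\begin{proposition}
\label{seed}
Fix a neighborhood of the cylinder. For every sufficiently large $n$ it contains a tube $w(\xi,\tau)$ that satisfies (\ref{first}) and (\ref{second}), with $\vartheta_1\neq0$, and at which $D\mathcal F$ is surjective.
\end{proposition}

\begin{proof}
In terms of the function $g$ of section \ref{tubes}, put
\[
\ell_j=\int_0^{t_j}g\,dt,\qquad M_j=\int_0^{t_j}g\cos t\,dt,
\]
\[
W_j[g]=-\iint_{0<t'<t<t_j}g(t')g(t)\sin t'\cos t\,dt'dt .
\]
For a tube, (\ref{eta}) gives $Y_j=\int_0^{t_j}\sin t\,d\Gamma$. Therefore $\vartheta_j=\tau M_j$ and
\[
\frac{C_1}{\tau}=M_1\ell_2-M_2\ell_1+O(\tau),\qquad\frac{C_2}{\tau^2}=M_1W_2-M_2W_1+O(\tau),
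\]
and both quotients are smooth at $\tau=0$.

We first make them vanish at $\tau=0$. It suffices that the vectors $(M_1,M_2)$ and $(F_1,F_2)$ be proportional to $(\ell_1,\ell_2)$, where $F_j=W_j+M_j-\ell_j/2$. Expanding the quadratic form $W_j$ about $g=1$ gives
\[
F_j=\tfrac12(\ell_j-t_j)+W_j[g-1].
\]
So for $\alpha=1+\varepsilon\xi$ we have
\[
\ell_j=t_j+\varepsilon^2\int_0^{t_j}\xi^2+O(\varepsilon^3),\qquad M_j=-2\varepsilon\,l_j(\xi)+O(\varepsilon^2),
\]
\[
F_j=\varepsilon^2\Big(\frac12\int_0^{t_j}\xi^2+4W_j[\xi]\Big)+O(\varepsilon^3).
\]
After division by $\varepsilon$ and $\varepsilon^2$, the two conditions become, at $\varepsilon=0$,
\[
2l_2(\xi)-3l_1(\xi)=0,\qquad\mathcal Q(\xi):=\int_{2\pi}^{3\pi}\xi^2-\frac12\int_0^{2\pi}\xi^2+8W_2[\xi]-12W_1[\xi]=0 .
\]

The forms $W_j$ are compact on $L^2$, so $\mathcal Q$ takes both signs on every subspace of $\mathcal A$ of finite codimension. Start with a solution of the linear condition on which $l_1$ and $\Lambda$ do not vanish. Choose $\xi_+,\xi_-$ in the common kernel of $l_1,l_2,\Lambda$, with $\pm\mathcal Q(\xi_\pm)>0$, and $\mathcal Q$-orthogonal to that solution and to each other. Adding suitable nonzero multiples of $\xi_\pm$, we get a regular zero $\xi_0$ of the two conditions with $l_1(\xi_0)\neq0$ and $\Lambda(\xi_0)\neq0$.

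The implicit function theorem continues $\xi_0$ to exact solutions $\xi_\varepsilon=\varepsilon\xi_0+O(\varepsilon^2)$. Fix a small $\varepsilon\neq0$. Then $D(\mathcal G,J)$ is surjective at $w(\xi_\varepsilon,0)$ by Lemma \ref{offset}, and $M_1\neq0$. Since $M_2=M_1\ell_2/\ell_1\neq M_1$, the function $g$ is not constant on $(2\pi,3\pi)$.

Now vary $g$ inside $(2\pi,3\pi)$. The only constraint is that $\int\sqrt g\,dt$ stay fixed. The gradients of this constraint and of $\ell_2,M_2,W_2$ are $\frac12g^{-1/2}$, $1$, $\cos t$ and
\[
K(t)=-\sin t\int_t^{3\pi}g\cos t'\,dt'-\cos t\int_0^tg\sin t'\,dt',\qquad K''+K=g .
\]
They are linearly independent. Indeed, applying $\partial_t^2+1$ to a linear relation that involves $g^{-1/2}$ gives an autonomous second order equation for $g$. As $g=1$ near $2\pi$, this would make $g$ constant. A relation among the other three is excluded in the same way, since $g$ is not constant.

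These variations fix $\ell_1,M_1,W_1$. So, as functions of them, $(M_2,C_1/\tau,C_2/\tau^2)$ is a submersion at $\tau=0$. We can thus solve $C_1=C_2=0$ for all small $\tau>0$ and all nearby values of $M_2$. The resulting angles $(\vartheta_1,\vartheta_2)=\tau(M_1,M_2)$ fill an open subset of $\mathbb{R}^2$. For large $n$ this set contains a point $\frac{\pi}{n}(p_1,p_2)$ with $p_1,p_2$ coprime.

At the corresponding tube $D(\mathcal G,J)$ is still surjective. The family of tubes is tangent to its kernel, and $(\vartheta_1,\vartheta_2,C_1,C_2)$ is a submersion on that family. Hence $D\mathcal F$ is surjective.
\end{proof}

\subsection{Removing the waves near the corner}

At the tube of Proposition \ref{seed}, $D_w\mathcal F$ is Fredholm by Lemma \ref{onto}. So there is a finite dimensional space $\mathcal D_1\subset\mathcal D_0$ such that $D\mathcal F$ is already surjective when the data vary only in $\mathcal D_1$.

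Approximate the data of the tube by some $d_0\in\mathcal D_0$ and apply the implicit function theorem. We obtain a solution $w_1$ of $\mathcal E=0$, (\ref{first}) and (\ref{second}) with data in $d_0+\mathcal D_1$. At $w_1$, the derivative of the restriction of $\mathcal F$ to $\mathcal B\times(d_0+\mathcal D_1)$ is surjective and Fredholm.

\begin{lemma}
\label{regular}
There is a neighborhood $\mathcal O$ of $P$ with the following property. Let $w$ be close to $w_1$ and solve $\mathcal E=0$ with data in $d_0+\mathcal D_1$, where a function that is smooth on $\widehat L$ may be added to the right side of (\ref{e1}). Then the waves of $w$ vanish on $\mathcal O$, and $w$ is smooth on $\widehat L\setminus\{P\}$.
\end{lemma}

\begin{proof}
Let $\mathcal O=T\cap\{u-v\leq r,\ v\geq2\pi-r\}$. For small $r$, all the data in $d_0+\mathcal D_1$ vanish on the parts of the diagonal and of $V_1$ in $\mathcal O$, and $\mathcal C$ runs along these parts. From any point of $\mathcal O$, the segments with directions $(0,1)$, $(-1,0)$, $(-1,1)$, $(1,1)$ stay in $\mathcal O$ until they reach them. Let $m$ be the supremum of the waves on $\mathcal O$. There $|\log\omega|\leq rm$, so the right sides of (\ref{w1}) and (\ref{w2}) are bounded by $Cm$, with $C$ independent of $r$. Integrating, $m\leq C'rm$. Thus $m=0$ if $r$ is small.

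For the regularity we work on $\widehat L$. Each characteristic line leads, within a bounded distance, to a smooth transversal on which the corresponding wave is smooth. For the lines through a corner this holds because the data vanish near the corners, and the lines through $P$ enter the images of $\mathcal O$.

The right side of each wave equation is a sum of terms of two kinds. Terms of the first kind involve only $h_1$, $h_2$ and $\chi$, and so have one more derivative than the waves and $c$. Terms of the second kind are products of a component of $c$ with a wave of a \emph{different} direction. The derivative of that wave in its own direction is again given by (\ref{w1}) or (\ref{w2}). We may therefore differentiate in that direction under the integral sign.

This shows first that the waves lie in $W^{1,p}$, and so are H\"older continuous. It also shows that they lie in $C^{j+1,s}$ whenever they lie in $C^{j,s}$ and $c\in C^{j+1,s}$. By (\ref{e1}) and (\ref{e2}), $c\in C^{j+1,s}$ whenever the waves and $c$ lie in $C^{j,s}$. Induction completes the proof.
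\end{proof}

\section{Closed solutions of higher genus}
\label{closed}

By Remark \ref{cmc}, the solution $w_1$ has constant mean curvature near $P$. Its reflections turn three times around $P$, which is a branch point. We will replace a neighborhood of $P$ by an immersed disc, show that $\mu=0$, and extend the result by reflection. A Laguerre transformation will then make the two surfaces non-congruent.

\subsection{A local model}

Let $\mathbb{D}$ be the closed unit disc, and fix $0<s<1-2/p$. We call a function of $\zeta$ \emph{symmetric} if it is invariant under $\zeta\mapsto\bar\zeta$ and $\zeta\mapsto i\zeta$.

\begin{lemma}
\label{model}
For small real $h,\varepsilon,\delta$ and small symmetric $f\in C^{1,s}(\partial\mathbb{D})$ there is a symmetric function $e^\varphi\in C^{1,s}(\mathbb{D})$, depending smoothly on $(h,\varepsilon,\delta,f)$, such that $e^\varphi\geq|\zeta|^2/2$, $\varphi=f$ on $\partial\mathbb{D}$, and
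\begin{equation}
\label{sinh}
\Delta\varphi+h^2e^{2\varphi}=\tfrac14\varepsilon^2|\zeta^4+\delta|^2e^{-2\varphi}
\end{equation}
wherever $e^\varphi>0$. If $\varepsilon\delta\neq0$, then $e^\varphi>0$ on all of $\mathbb{D}$. If $\delta=0$, then $e^\varphi/|\zeta|^2$ is uniformly close to $1$.
\end{lemma}

\begin{proof}
Consider pairs $\psi=(\psi_1,\psi_2)$ of class $C^{1,s}$, with $\psi_1$ odd, $\psi_2$ even and $\psi(\bar\zeta)=\overline{\psi(\zeta)}$, that satisfy
\[
\bar\partial\psi_1=-\tfrac h2|\psi|^2\bar\psi_2,\qquad\bar\partial\psi_2=\tfrac h2|\psi|^2\bar\psi_1 .
\]
Differentiation shows that $W=\psi_1\partial\psi_2-\psi_2\partial\psi_1$ is holomorphic, and that $e^\varphi=|\psi|^2$ satisfies $\Delta\varphi+h^2e^{2\varphi}=4|W|^2e^{-2\varphi}$.

For small $h$, the Cauchy transform parametrizes the solutions near $(\zeta,0)$ by holomorphic pairs with the same symmetries. At $h=0$ and $\psi=(\zeta,0)$, the map $\psi\mapsto(W,\varphi|_{\partial\mathbb{D}})$ has derivative
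\[
(\dot\psi_1,\dot\psi_2)\mapsto\big(\zeta\dot\psi_2'-\dot\psi_2,\ 2\operatorname{Re}(\dot\psi_1/\zeta)\big).
\]
This is an isomorphism onto the pairs formed by an even holomorphic $C^{s}$ function with real coefficients and a real $C^{1,s}$ function on the circle invariant under $\zeta\mapsto\pm\bar\zeta$. So we can solve $W=\varepsilon(\zeta^4+\delta)/4$ and $\varphi|_{\partial\mathbb{D}}=f$, with $\psi$ close to $(\zeta,0)$ in $C^1$. The assertions about the size of $e^\varphi$ follow from this and from $W(0)=-\psi_2(0)\,\partial\psi_1(0)$.

It remains to prove that $\varphi(i\zeta)=\varphi(\zeta)$. By continuity we may assume $\varepsilon\delta\neq0$. The difference $\varphi(\zeta)-\varphi(i\zeta)$ vanishes on the boundary of the sector $|\arg\zeta|<\pi/4$ of $\mathbb{D}$, and it is annihilated by an operator $\Delta+V$. As $\psi$ tends to $(\zeta,0)$ in $C^1$,
\[
|\zeta|\,|W|e^{-\varphi}\leq\frac{|\zeta||\psi_2|}{|\zeta|^2+|\psi_2|^2}+o(1)\leq\frac12+o(1).
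\]
So the mean value theorem gives $|\zeta|^2V\leq2+o(1)$. On this sector we have Hardy's inequality $\int|\nabla\phi|^2\geq4\int\phi^2/|\zeta|^2$ for $\phi$ vanishing on the boundary. Hence the difference is zero.
\end{proof}

\subsection{Removing the branch point}

Fix a small $\varepsilon>0$, and define a coordinate $z$ on $\widehat L$ near $P$ by
\[
(u-2\pi)-i(v-2\pi)=\varepsilon z^3/3 .
\]
The hexagon corresponds to the first quadrant. We take $\varepsilon$ so small that $|z|\leq2$ lies in the union of the images of $\mathcal O$.

For small $\delta$, termwise integration of $(\zeta^4+\delta)^{1/2}$ gives a conformal map $z=z_\delta(\zeta)=\zeta+O(\delta)$ on $\frac14\leq|\zeta|\leq\frac32$. It commutes with the symmetries and satisfies $z^4dz^2=(\zeta^4+\delta)\,d\zeta^2$. Under the substitution
\[
\varphi=\lambda+\tfrac12\log|\zeta^4+\delta|,\qquad h=\varepsilon H,
\]
the equation $\Delta\lambda+G_H(\lambda)=0$ in the flat metric becomes (\ref{sinh}). The latter is the Gauss equation for the two pairs of fundamental forms
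\begin{equation}
\label{inner}
I=\varepsilon^2e^{2\varphi}|d\zeta|^2,\qquad II=H\,I\pm\tfrac12\varepsilon^2\operatorname{Re}\big((\zeta^4+\delta)\,d\zeta^2\big),
\end{equation}
which satisfy the Codazzi equations and define a C2 pair.

Given $w\in\mathcal B$ near $w_1$, let $H$ be the value of $(A+B)/2a$ at $P$. Define a function $\lambda$ on the curve $z_\delta(\partial\mathbb{D})$ by integrating $c/2$ along it, starting with the value $\log a$ on $V_1$. The corresponding boundary value $f$ for $\varphi$ is symmetric and small in $C^{1,s}$. Lemma \ref{model} gives a solution $\varphi$, and so a function $\lambda_\delta(z)$. The function $\lambda_0$ is bounded, and hence solves $\Delta\lambda_0+G_H(\lambda_0)=0$ weakly across $P$.

Let $\chi_1$ be a smooth radial function equal to $0$ for $|z|\leq\frac13$ and to $1$ for $|z|\geq\frac12$. Inside the curve put
\[
\hat\lambda=(1-\chi_1)\lambda_0+\chi_1\lambda_\delta,\qquad\mathcal S_\delta(w)=\Delta\hat\lambda+G_H(\hat\lambda).
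\]
The function $\mathcal S_\delta(w)$ is smooth, symmetric and supported in $\frac13\leq|z|\leq\frac12$, and $\mathcal S_0=0$. As a map into $L^p$, it is continuous in $(\delta,w)$ together with its derivative in $w$. Here we use $W^{1,p}\subset C^{1-2/p}$ and $s<1-2/p$, so that restriction to the moving curve is continuous in operator norm.

Add $2\mathcal S_\delta(w)$ to the right side of (\ref{e1}). By the implicit function theorem, for small $\delta>0$ the modified problem has a solution $w$ near $w_1$, with data in $d_0+\mathcal D_1$, that satisfies (\ref{first}) and (\ref{second}).

By Lemma \ref{regular} and Remark \ref{cmc}, near $P$ this solution has $a=b=e^\lambda$ and $\Delta\lambda+G_H(\lambda)=\mathcal S_\delta(w)$. So $\lambda$ and $\hat\lambda$ solve the same equation inside $z_\delta(\partial\mathbb{D})$, with the same boundary values. Their difference solves a linear equation with bounded potential on a domain of diameter $O(\varepsilon)$. By the Poincar\'e inequality it vanishes. In particular $\lambda=\lambda_\delta$ on the part of this domain where $|z|\geq\frac12$.

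We may therefore delete $|z|\leq\frac12$ from $\widehat L$ and glue in $\mathbb{D}$ by means of $z_\delta$, with the forms (\ref{inner}). Then $L$ becomes a hexagon $L'$ with six right angles. It carries two pairs of smooth fundamental forms, with nondegenerate metrics and switched principal curvatures. They are exchanged by $\sigma$, and they extend smoothly by reflection across all the sides. There is exactly one umbilic in $L'$, at $\zeta=\delta^{1/4}e^{i\pi/4}$. The Codazzi equations hold. The Gauss equations hold too, except that on the support of $\chi$ the one for $X$ reads $\gamma_u+\beta_v+AB=\mu\omega\chi$.

\begin{lemma}
\label{mu}
We have $\mu=0$.
\end{lemma}

\begin{proof}
The Gauss--Weingarten equations of $X$ define a metric connection on $TL'\oplus\mathbb{R}N$. Let $\mathcal R$ be its holonomy around $\partial L'$, starting at $(3\pi,2\pi)$ and running through $U_2,V_0,U_0,V_2,U_1,V_1$.

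The conormal of each side is parallel along that side. Transport the conormal $e_1$ of $U_2$. Since $\Theta_1=3\pi$ and $\Theta_2=2\pi$, it becomes a conormal of $U_0$ and then of $U_1$. At the next corner it is orthogonal to the conormal $e_2$ of $V_1$, and it stays so along $V_1$. Thus $\langle\mathcal Re_1,e_2\rangle=0$.

On the other hand, the curvature is the infinitesimal rotation about $N$ with density $\pm\mu\omega\chi$. Let $\widetilde N$ be the normal at a point of the support of $\chi$, transported to the base point along a path that stays away from $P$. Then
\[
\langle\mathcal Re_1,e_2\rangle=\pm\mu\int\omega\chi\,\langle\widetilde N,N(3\pi,2\pi)\rangle\,du\,dv+O(\mu^2).
\]
For the cylinder the integral is $-\int\chi\cos u\neq0$. Our solution is close to the cylinder along these paths and $\mu$ is small, so $\mu=0$.
\end{proof}

\subsection{Reflections and non-congruence}

Bonnet's theorem now gives an immersion $X$ of $L'$ such that $(X,X^*)$, with $X^*=X\circ\sigma$, is a C2 pair. By (\ref{first}), $X$ maps every $U_j$ into the plane $x_3=0$. By (\ref{second}), it maps the $V_j$ into three planes through a vertical line, which we take as the $x_3$-axis.

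Let $R_j$ be the reflections in these three planes, and let $R_E$ be the reflection in $x_3=0$. The $R_j$ generate a dihedral group $D_n$ of order $2n$. The pair $(X,X^*)$ extends smoothly across $V_j$ by $(R_j,R_E)$, and across $U_j$ by $(R_E,R_j)$. These six elements of $O(3)\times O(3)$ generate a group isomorphic to $D_n\times D_n$.

Take one copy of $L'$ for each element of this group and glue the copies accordingly. Four of them meet at each vertex. We obtain a C2 pair on a closed connected surface $\Sigma$, which is orientable because it has a global normal. It has $4n^2$ umbilics, and its Euler characteristic is
\[
4n^2\Big(1-\frac62+\frac64\Big)=-2n^2 .
\]

So far $X^*$ is a reparametrization of $X$. We now use the form $\eta$ of (\ref{eta}). Since $S+S^*=(\operatorname{tr}S)\,\mathrm{Id}$, we have $dN\wedge dX_3^*=dX\wedge dN_3^*$, so $\eta$ is closed.

We claim that $\eta$ is exact on $\Sigma$. Reflection in $V_j$ transforms it into $-R_j\eta$, and reflection in $U_j$ transforms it into $R_E\eta$. Along each $V_j$ the form vanishes, and along each $U_j$ its third component vanishes. So a primitive $Y$ on $L'$ is constant on each $V_j$, and we may assume that $Y_3=0$ on $\partial L'$. Because $C_2=0$, we can add a horizontal constant so that $Y$ is parallel to $n_j$ on $V_j$ for $j=0,1,2$. Then $Y$ is fixed by $-R_j$ on $V_j$ and by $R_E$ on $U_j$, and it extends to $\Sigma$.

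For small $t>0$ put $\kappa_t=\cosh t+N_3^*\sinh t$ and $\rho_t=X_3^*\sinh t$. Let $\mathcal L_t$ be the Lorentz boost of parameter $t$ in the $(x_0,x_3)$-plane of $\mathbb{R}^{1,3}$. Define
\[
X^t=X\cosh t+Y\sinh t-\rho_tN,
\]
\[
(0,X^{*t})=\mathcal L_t\Big((0,X^*)-\frac{\rho_t}{\kappa_t}(1,N^*)\Big),\qquad\kappa_t\,(1,N^{*t})=\mathcal L_t(1,N^*).
\]
The passage from $X^*$ to $X^{*t}$ is a classical Laguerre transformation.

From (\ref{eta}) we get $dX^t=\kappa_t\,dX-\rho_t\,dN$. The boost induces isometries $O$ from the planes orthogonal to $N^*$ to those orthogonal to $N^{*t}$, and differentiation gives
\[
\kappa_t\,dX^{*t}=O(\kappa_t\,dX^*-\rho_t\,dN^*),\qquad\kappa_t\,dN^{*t}=O\,dN^* .
\]
So $X^t$ and $X^{*t}$ are immersions of $\Sigma$, with normals $N$ and $N^{*t}$. Their shape operators are
\[
S(\kappa_t-\rho_tS)^{-1},\qquad S^*(\kappa_t-\rho_tS^*)^{-1}.
\]
Hence they form a C2 pair, with the same umbilics as before.

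To distinguish them, add up the unit normals at all the umbilics. The length of this sum is invariant under congruence and reparametrization. For $X^t$ the sum is fixed by the $R_j$ and by $R_E$, so it is zero. For $X^{*t}$ the umbilics come in pairs with $N_3^*=\pm y_0$, and each pair contributes
\[
\frac{2(1-y_0^2)\sinh t\cosh t}{\cosh^2t-y_0^2\sinh^2t}
\]
to the third component. This is positive, because $|y_0|<1$. Indeed, $N^*$ is horizontal on $V_1$. On the arc $|\zeta|=\delta^{1/4}$ that joins $V_1$ to the umbilic, (\ref{inner}) and $e^\varphi\geq|\zeta|^2/2$ give $|dN^*|\leq C\varepsilon|d\zeta|$. So $N^*$ is nearly horizontal at the umbilic, and $X^t$ and $X^{*t}$ are not congruent.

We have proved our main result.

\begin{theorem}
\label{main}
For every sufficiently large integer $n$ there is a closed orientable surface $\Sigma$ of genus $n^2+1$ with two non-congruent smooth immersions $X,X^*:\Sigma\to\mathbb{R}^3$ that have the same lines of curvature and switched principal curvatures.
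\end{theorem}

Passing to unbranched coverings, which preserves the last argument, we get non-congruent pairs of genus $jn^2+1$ for all $j\geq1$. Our method does not reach the remaining genera, such as genus two. We also do not know whether the examples of higher genus can be real analytic, or whether both members of a closed non-congruent pair can be embeddings.

\end{document}
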